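\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ri}{\mathrm i}
\newcommand{\cd}{\mathscr D}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\fI}{\mathfrak I}
\newcommand{\s}{\sigma}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Pf}{\noindent{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Functions of perturbed normal operators]{Functions of perturbed normal
operators\\ and the square root of the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleksandrov, Peller, Potapov and Sukochev showed that functions of Besov class
$B^1_{\infty1}(\R^2)$ are operator Lipschitz on normal operators and that
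H\"older functions are operator H\"older. They also treated arbitrary moduli of
continuity and perturbations of class $\bS_p$. We give a short proof of these
results without double operator integrals. We write the Gaussian kernel as a
square and factor a difference of two squares. Plancherel's theorem and the
Cauchy--Schwarz inequality then show that the convolution of a bounded function
with a Gaussian is operator Lipschitz, and the rest is summation over scales.
The same argument covers unbounded operators, quasicommutators and any number of
commuting self-adjoint operators, with explicit constants.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}
\label{In}

This paper gives an elementary proof of the estimates for functions of perturbed
normal operators that were discovered by Aleksandrov, Peller, Potapov and
Sukochev \cite{APPS}.

For self-adjoint operators, Farforovskaya \cite{F} showed that a Lipschitz
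condition on $f$ does not suffice for the bound
$\|f(A)-f(B)\|\le\const\|A-B\|$. Peller \cite{Pe1}, \cite{Pe2} proved that the
condition $f\in B^1_{\infty1}(\R)$ does suffice. Aleksandrov and Peller then
found that H\"older functions of order $\alpha<1$ are always operator H\"older
\cite{AP1}, and obtained estimates in Schatten--von Neumann norms \cite{AP2}.

The principal results of \cite{APPS} (Theorems 7.2, 8.1, 8.2 and 9.1 there) carry
these estimates over to normal operators. We collect them in one statement, with
the constants that our proof gives. The function spaces are defined in
\S\,\ref{Pre}.

\begin{thm}
\label{main}
Let $N_1$ and $N_2$ be normal operators, possibly unbounded, with a common domain
on which $N_1-N_2$ is bounded.

{\rm(i)} If $f\in B^1_{\infty1}(\R^2)$, then
$$
\|f(N_1)-f(N_2)\|\le10\,\|f\|_{B^1_{\infty1}}\|N_1-N_2\|.
$$

{\rm(ii)} If $\omega$ is a modulus of continuity and $f\in\Lambda_\omega(\R^2)$,
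then
$$
\|f(N_1)-f(N_2)\|\le30\,\|f\|_{\Lambda_\omega}\,\omega_*\big(\|N_1-N_2\|\big),
\qquad\omega_*(r)\df r\int_r^\infty\frac{\omega(t)}{t^2}\,dt.
$$
In particular, if $0<\alpha<1$ and $f\in\Lambda_\alpha(\R^2)$, then
$$
\|f(N_1)-f(N_2)\|\le\frac{30}{1-\alpha}\,\|f\|_{\Lambda_\alpha}\|N_1-N_2\|^\alpha.
$$

{\rm(iii)} If $0<\alpha<1$, $1<p<\infty$, $f\in\Lambda_\alpha(\R^2)$ and
$N_1-N_2\in\bS_p$, then
$$
\|f(N_1)-f(N_2)\|_{\bS_{p/\alpha}}\le\frac{30}{1-\alpha}
\Big(\frac p{p-1}\Big)^{\alpha}\|f\|_{\Lambda_\alpha}\|N_1-N_2\|_{\bS_p}^\alpha.
$$
\end{thm}

The proof in \cite{APPS} starts with bounded functions whose Fourier transforms
have compact support. A sampling expansion shows that their two partial divided
differences are Schur multipliers. Then $f(N_1)-f(N_2)$ is represented by
Birman--Solomyak double operator integrals, first for bounded operators and then,
by truncation, in general. The survey \cite{AP3} also works with Schur
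multipliers, and the recent paper \cite{AP4} relies on the multiplier theorem of
\cite{APPS}. Nazarov and Peller \cite{NP} showed that this theorem fails in three
variables. They extended the estimates to $d$-tuples of commuting self-adjoint
operators by assembling other multipliers from pieces supported on cubes.

We neither use nor reprove these multiplier theorems and representations. Write a
Gaussian kernel as $u^2$. For a bounded function $g$,
$$
(g*u^2)(A)-(g*u^2)(B)=\int g(y)\big(u(A-y)^2-u(B-y)^2\big)\,dy .
$$
Now use $X^2-Y^2=X(X-Y)+(X-Y)Y$. In each term one factor measures the
perturbation. The other multiplies $g$ and makes it square integrable, so that
Plancherel's theorem applies. This gives the inequality
\begin{equation}
\label{idea}
\big\|(g*\gamma_r)(A)-(g*\gamma_r)(B)\big\|
\le\frac1r\,\|g\|_\infty\sum_{j=1}^d\|A_j-B_j\|,
\end{equation}
where $\gamma_r$ is the Gaussian density on $\R^d$ with variance $r^2$ in each
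coordinate. The number of variables plays no role, and the operators need not be
truncated. The H\"older estimate follows from \eqref{idea} by a telescoping sum,
with no use of Littlewood--Paley theory or entire functions.

To our knowledge this argument is new, but its ingredients are not. Fourier
inversion combined with Duhamel's formula is the classical way to treat functions
with $\int|\xi|\,|\widehat f(\xi)|\,d\xi<\infty$ (see \cite[\S\,1.1]{AP3}); we
apply it to $u$ in place of $f$. Sandwiching a symbol between two Gaussian windows
is familiar from Berezin quantization \cite{B} and time-frequency analysis
\cite{G}. Lemma \ref{CS} is an elementary case of the Cauchy--Schwarz estimates of
Birman and Solomyak \cite{BS} and Joci\'c \cite{J}; an estimate of this kind is
also behind the multiplier bound in \cite{APPS}. The summation over scales follows
\cite{Pe2} and \cite{AP1}, and the use of averages of singular values comes from
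\cite{AP2}.

In \S\,\ref{Pre} we fix notation. The heart of the paper is \S\,\ref{Bas}, where
\eqref{idea} is proved. Parts (i), (ii) and (iii) of Theorem \ref{main} are
deduced in \S\,\ref{Lip}, \S\,\ref{Hol} and \S\,\ref{Sp}, together with the
estimates of \cite{APPS} for more general ideals. In \S\,\ref{Com} we record the
versions for quasicommutators. Since it costs nothing, we work from the start with
$d$-tuples, and so we also recover the corresponding estimates of \cite{NP}.

\section{\bf Preliminaries}
\label{Pre}

{\bf 2.1. Function spaces.} We use the unitary Fourier transform
$\widehat f(\xi)=(2\pi)^{-d/2}\int f(y)e^{-\ri\xi\cdot y}\,dy$ on $\R^d$. The
classical Bernstein inequality says that
\begin{equation}
\label{Bern}
\|\partial_jf\|_\infty\le\tau\|f\|_\infty\quad\text{if $f$ is bounded and }
\supp\widehat f\subset[-\tau,\tau]^d.
\end{equation}
Let $f_n$, $n\in\Z$, be the usual Littlewood--Paley pieces of $f$, with
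$\supp\widehat{f_n}\subset\{2^{n-1}\le|\xi|\le2^{n+1}\}$. For $0<\alpha\le1$, the
class $B^\alpha_{\infty1}(\R^d)$ is defined, as in \cite{APPS}, by the conditions
$$
\|f\|_{B^\alpha_{\infty1}}\df\sum_{n\in\Z}2^{n\alpha}\|f_n\|_\infty<\infty,
\qquad\nabla f=\sum_{n\in\Z}\nabla f_n\quad\text{as distributions}.
$$
By \eqref{Bern}, $|f_n(x)-f_n(0)|\le\const\|f_n\|_\infty\min\{1,2^n|x|\}$, and so
\begin{equation}
\label{LP}
f(x)-f(0)=\sum_{n\in\Z}\big(f_n(x)-f_n(0)\big),\qquad
\sum_{n\in\Z}|f_n(x)-f_n(0)|\le\const|x|^\alpha.
\end{equation}

A modulus of continuity is a continuous nondecreasing subadditive function
$\omega$ on $[0,\infty)$ that vanishes only at $0$. It satisfies
$\omega(\lambda r)\le(1+\lambda)\omega(r)$. The space $\Lambda_\omega(\R^d)$
consists of the functions with
$$
\|f\|_{\Lambda_\omega}\df\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(|x-y|)}<\infty.
$$
Since $\omega_*(r)=\int_1^\infty\omega(rt)t^{-2}\,dt$, the function $\omega_*$ is
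nondecreasing and subadditive, and $\omega\le\omega_*$; we put $\omega_*(0)=0$.
The H\"older class $\Lambda_\alpha$, $0<\alpha<1$, corresponds to
$\omega(r)=r^\alpha$, for which $\omega_*(r)=r^\alpha/(1-\alpha)$.

\medskip

{\bf 2.2. Singular values.} For a bounded operator $T$, let $s_j(T)$, $j\ge0$, be
its distance to the operators of rank at most $j$, and put
$$
\s_l(T)\df\frac1{l+1}\sum_{j=0}^ls_j(T),\quad l\ge0.
$$
Thus $\s_0(T)=\|T\|$. {\it A reader interested only in the operator norm may take
$l=0$ throughout.} By Ky Fan's formula (see \cite[Ch.~II]{GK}), $(l+1)\s_l(T)$ is
the supremum of $\sum_j|(Te_j,e_j')|$ over pairs of orthonormal systems of at most
$l+1$ vectors. Hence $\s_l$ is a norm, and it is lower semicontinuous in the weak
operator topology. Clearly,
\begin{equation}
\label{sig}
\frac{\|T\|}{l+1}\le\s_l(T)\le\min\Big\{\|T\|,\frac{\|T\|_{\bS_1}}{l+1}\Big\}.
\end{equation}
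If $T=U|T|$ is the polar decomposition, then $T'=U(|T|-s_l(T))_+$ has finite rank
and
\begin{equation}
\label{split}
\s_l(T)=\frac{\|T'\|_{\bS_1}}{l+1}+\|T-T'\|.
\end{equation}

\medskip

{\bf 2.3. Differences and quasicommutators.} Fix a bounded operator $R\ne0$ and
two tuples $A=(A_1,\dots,A_d)$ and $B=(B_1,\dots,B_d)$ of self-adjoint operators,
each of which has a joint spectral measure on $\R^d$. Let $\cd_A$ be the
intersection of the domains of the $A_j$, and define $\cd_B$ likewise. For a
continuous function $f$ with $|f(x)|\le\const(1+|x|)$, we write
$$
[f]\df f(A)R-Rf(B).
$$
This is understood as the form $(Rh,\bar f(A)k)-(Rf(B)h,k)$, $h\in\cd_B$,
$k\in\cd_A$, and it is identified with an operator when it is bounded. As $\cd_A$
and $\cd_B$ are cores for $\bar f(A)$ and $f(B)$, in that case $R$ maps the domain
of $f(B)$ into that of $f(A)$, and the formula holds literally on the domain of
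$f(B)$. The map $f\mapsto[f]$ is linear and annihilates constants, and
$\|[f]\|\le2\|R\|\,\|f\|_\infty$.

We assume throughout that the operators $T_j\df[x_j]=A_jR-RB_j$ are bounded, and
we put
$$
\delta_l\df\s_l(T_1)+\dots+\s_l(T_d).
$$
Theorem \ref{main} is the case $d=2$, $R=I$, $N_1=A_1+\ri A_2$,
$N_2=B_1+\ri B_2$. Here $\cd_A=\cd_B$ is the common domain of $N_1$, $N_2$ and
their adjoints. So $T_1$ and $T_2$ are the real and imaginary parts of $N_1-N_2$,
and
\begin{equation}
\label{normal}
[f]=f(N_1)-f(N_2),\qquad\delta_l\le2\s_l(N_1-N_2).
\end{equation}

All passages to the limit will be made with the following lemma.

\begin{lem}
\label{lim}
Suppose that $\varphi_n\to f$ pointwise, $\sup_n|\varphi_n(x)|\le\const(1+|x|)$,
and $\s_l([\varphi_n])\le M$ for all $n$. Then $[f]$ is bounded,
$[\varphi_n]\to[f]$ weakly, and $\s_l([f])\le M$.
\end{lem}

\Pf By dominated convergence, the forms $[\varphi_n]$ converge to $[f]$ on
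$\cd_B\times\cd_A$. They are uniformly bounded by \eqref{sig}, and $\s_l$ is
weakly lower semicontinuous. $\bl$

\medskip

Finally, we need Duhamel's formula: for $\xi\in\R^d$,
\begin{equation}
\label{Duh}
K_\xi\df e^{\ri\xi\cdot A}R-Re^{\ri\xi\cdot B}
=\ri\sum_{j=1}^d\xi_j\int_0^1e^{\ri s\xi\cdot A}\,T_j\,e^{\ri(1-s)\xi\cdot B}\,ds.
\end{equation}
To check it, take $h\in\cd_B$ and $k\in\cd_A$. The vectors
$h_s=e^{\ri(1-s)\xi\cdot B}h$ and $k_s=e^{-\ri s\xi\cdot A}k$ stay in these
domains, and the derivative of $s\mapsto(Rh_s,k_s)$ is
$\ri\sum_j\xi_j(T_jh_s,k_s)$. Here and below, integrals of operators are taken in
the weak sense.

\section{\bf The basic formula and the Gaussian estimate}
\label{Bas}

For $r>0$, put $\gamma_r(x)\df(2\pi r^2)^{-d/2}e^{-|x|^2/(2r^2)}$ and
$u\df\sqrt{\gamma_r}$. Everything in the paper rests on the following estimate.

\begin{thm}
\label{key}
If $g$ is a bounded continuous function on $\R^d$, then
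$$
\s_l\big([g*\gamma_r]\big)\le\frac1r\,\|g\|_\infty\,\delta_l,\quad l\ge0.
$$
\end{thm}

We deduce it from an identity and a Cauchy--Schwarz inequality.

\begin{lem}
\label{form}
Let $g$ be continuous with compact support, and let $F_\xi(x)$ be the value at
$\xi$ of the Fourier transform of $y\mapsto g(y)u(x-y)$. Then
\begin{equation}
\label{basic}
[g*\gamma_r]=\int_{\R^d}\widehat u(\xi)\big(F_\xi(A)K_\xi+K_\xi F_\xi(B)\big)\,d\xi.
\end{equation}
\end{lem}

\Pf Put $X_y=u(A-y)$ and $Y_y=u(B-y)$. Since $\gamma_r=u^2$,
\begin{align*}
[g*\gamma_r]&=\int g(y)\big(X_y^2R-RY_y^2\big)\,dy\\
&=\int g(y)\Big(X_y(X_yR-RY_y)+(X_yR-RY_y)Y_y\Big)\,dy.
\end{align*}
By Fourier inversion,
$$
X_yR-RY_y=(2\pi)^{-d/2}\int\widehat u(\xi)e^{-\ri\xi\cdot y}K_\xi\,d\xi.
$$
Substitute this and integrate in $y$ first. The change of order is legitimate
because the integrand is strongly continuous and its norm is at most
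$\const|g(y)\widehat u(\xi)|$. The integrals in $y$ are $F_\xi(A)$ and
$F_\xi(B)$. $\bl$

\begin{lem}
\label{CS}
Let $\Omega=\R^d\times[0,1]$, and let $a_w(x)$ and $b_w(x)$ be bounded continuous
functions of $(w,x)\in\Omega\times\R^d$ such that
$$
\int_\Omega|a_w(x)|^2\,dw\le M_1^2\quad\text{and}\quad
\int_\Omega|b_w(x)|^2\,dw\le M_2^2\quad\text{for all }x.
$$
Then for every bounded $T$ the operator $\Phi(T)=\int_\Omega a_w(A)Tb_w(B)\,dw$
satisfies $\s_l(\Phi(T))\le M_1M_2\,\s_l(T)$.
\end{lem}

\Pf By the spectral theorem,
$$
\int\|a_w(A)k\|^2\,dw=\int\|a_w(A)^*k\|^2\,dw\le M_1^2\|k\|^2,
$$
and similarly for $b$. Hence
$$
|(\Phi(T)h,k)|\le\|T\|\int\|b_w(B)h\|\,\|a_w(A)^*k\|\,dw
\le M_1M_2\|T\|\,\|h\|\,\|k\|,
$$
which settles the case $l=0$. If $T=(\cdot,h)k$ has rank one, the integrand has
trace norm $\|b_w(B)^*h\|\,\|a_w(A)k\|$, so
$\|\Phi(T)\|_{\bS_1}\le M_1M_2\|T\|_{\bS_1}$. By the Schmidt expansion the same
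holds for all $T$ of finite rank. For general $T$ and $l$, take $T'$ from
\eqref{split}. Then by \eqref{sig},
$$
\s_l(\Phi(T))\le\frac{\|\Phi(T')\|_{\bS_1}}{l+1}+\|\Phi(T-T')\|
\le M_1M_2\,\s_l(T).\quad\bl
$$

\medskip

\noindent{\bf Proof of Theorem \ref{key}.} Multiplying $g$ by continuous cutoffs
that increase to $1$ and using Lemma \ref{lim}, we may assume that $g$ has compact
support. By Plancherel's theorem,
\begin{gather*}
\int|F_\xi(x)|^2\,d\xi=\int|g(y)|^2\gamma_r(x-y)\,dy\le\|g\|_\infty^2,\\
\int|\xi_j\widehat u(\xi)|^2\,d\xi=\int|\partial_ju(x)|^2\,dx
=\frac1{4r^4}\int x_j^2\gamma_r(x)\,dx=\frac1{4r^2}.
\end{gather*}
Insert \eqref{Duh} into \eqref{basic}. For each $j$ we get two terms of the form
$\Phi(T_j)$, with $w=(\xi,s)$. In the first,
$$
a_w(x)=F_\xi(x)e^{\ri s\xi\cdot x},\qquad
b_w(x)=\ri\xi_j\widehat u(\xi)e^{\ri(1-s)\xi\cdot x},
$$
and in the second the factors $F_\xi(x)$ and $\ri\xi_j\widehat u(\xi)$ change
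places. By Lemma \ref{CS}, each of the two terms contributes at most
$(2r)^{-1}\|g\|_\infty\,\s_l(T_j)$. $\bl$

\section{\bf Operator Lipschitz estimates}
\label{Lip}

A bounded function whose Fourier transform has compact support is a Gaussian
convolution: one only has to solve the heat equation backwards.

\begin{lem}
\label{band}
If $f$ is bounded and continuous and $\supp\widehat f\subset[-\tau,\tau]^d$, then
$$
\s_l([f])\le\sqrt{ed}\;\tau\|f\|_\infty\,\delta_l.
$$
\end{lem}

\Pf Let $r=(\tau\sqrt d)^{-1}$ and
$g=\sum_{m\ge0}\frac1{m!}\big(-\frac{r^2}2\Delta\big)^mf$. By \eqref{Bern},
$\|\Delta^mf\|_\infty\le(d\tau^2)^m\|f\|_\infty$, so the series converges
uniformly and $\|g\|_\infty\le\sqrt e\,\|f\|_\infty$. Since
$\widehat g=e^{r^2|\xi|^2/2}\widehat f$, we have $f=g*\gamma_r$. Apply Theorem
\ref{key}. $\bl$

\begin{thm}
\label{Besov}
If $f\in B^1_{\infty1}(\R^d)$, then
$\s_l([f])\le2\sqrt{ed}\,\|f\|_{B^1_{\infty1}}\delta_l$ for all $l\ge0$.
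\end{thm}

\Pf Apply Lemma \ref{band} to each $f_n$ with $\tau=2^{n+1}$, and then apply Lemma
\ref{lim} to the partial sums of the series \eqref{LP}. $\bl$

\medskip

In view of \eqref{normal} and the inequality $4\sqrt{2e}<10$, we obtain
\begin{equation}
\label{BesN}
\s_l\big(f(N_1)-f(N_2)\big)\le10\,\|f\|_{B^1_{\infty1}}\,\s_l(N_1-N_2),\quad l\ge0.
\end{equation}
For $l=0$ this is part (i) of Theorem \ref{main}.

A quasinormed ideal $\fI$ is said to have the majorization property if
$T\in\fI$ and $\s_l(S)\le\s_l(T)$ for all $l$ imply that $S\in\fI$ and
$\|S\|_\fI\le\|T\|_\fI$. The classes $\bS_p$, $p\ge1$, are examples. So
\eqref{BesN} also contains Theorem 7.4 of \cite{APPS}:

\begin{cor}
If $\fI$ has the majorization property, $f\in B^1_{\infty1}(\R^2)$ and
$N_1-N_2\in\fI$, then
$\|f(N_1)-f(N_2)\|_\fI\le10\,\|f\|_{B^1_{\infty1}}\|N_1-N_2\|_\fI$.
\end{cor}

\section{\bf H\"older classes and general moduli of continuity}
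\label{Hol}

This section is independent of the previous one.

\begin{thm}
\label{mod}
If $\omega$ is a modulus of continuity and $f\in\Lambda_\omega(\R^d)$, then
$$
\s_l([f])\le6\big(1+\sqrt d\big)\|f\|_{\Lambda_\omega}\|R\|\,
\omega_*\Big(\frac{\delta_l}{\|R\|}\Big),\quad l\ge0.
$$
\end{thm}

\Pf We may assume that $\|R\|=1$ and $\|f\|_{\Lambda_\omega}\le1$. We may also
assume that $f$ is bounded. Indeed, composing $f$ with the nearest point
projection onto the disc $\{|\zeta|\le n\}$ increases neither $|f|$ nor
$\|f\|_{\Lambda_\omega}$, and Lemma \ref{lim} applies as $n\to\infty$.

Fix $r>0$ and put $r_k=2^{k/2}r$ and $g_k=f-f*\gamma_{r_k}$. Then
$$
\|g_k\|_\infty\le\omega(r_k)\int\Big(1+\frac{|y|}{r_k}\Big)\gamma_{r_k}(y)\,dy
\le\big(1+\sqrt d\big)\omega(r_k).
$$
Since $\gamma_{r_k}*\gamma_{r_k}=\gamma_{r_{k+1}}$, we have the telescoping
identity
$$
f=g_0+\sum_{k=0}^{m-1}g_k*\gamma_{r_k}+f*\gamma_{r_m}.
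$$
Estimate the first term by $\s_l([g_0])\le2\|g_0\|_\infty$ and all the others by
Theorem \ref{key}. The last term contributes at most $\|f\|_\infty\delta_l/r_m$,
which tends to $0$ as $m\to\infty$. Therefore
$$
\s_l([f])\le\big(1+\sqrt d\big)
\Big(2\omega(r)+\sum_{k\ge0}\delta_l\frac{\omega(r_k)}{r_k}\Big).
$$
If $\delta_l=0$, let $r\to0$. Otherwise take $r=\delta_l$. Since
$$
\frac{\omega(r_k)}{r_k}\le4\int_{r_k}^{r_{k+1}}\frac{\omega(t)}{t^2}\,dt,
$$
the expression in the large parentheses is at most
$2\omega(r)+4\omega_*(r)\le6\omega_*(r)$. $\bl$

\medskip

By \eqref{normal}, the subadditivity of $\omega_*$ and the inequality
$12(1+\sqrt2)<30$,
\begin{equation}
\label{modN}
\s_l\big(f(N_1)-f(N_2)\big)\le30\,\|f\|_{\Lambda_\omega}\,
\omega_*\big(\s_l(N_1-N_2)\big),\quad l\ge0.
\end{equation}
For $l=0$ this is part (ii) of Theorem \ref{main}.

\section{\bf Perturbations in Schatten--von Neumann classes and other ideals}
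\label{Sp}

In this section $0<\alpha<1$, $T=N_1-N_2$ and $S=f(N_1)-f(N_2)$. The estimates
for H\"older functions are read off from \eqref{modN}.

\begin{thm}
\label{ideals}
Let $f\in\Lambda_\alpha(\R^2)$ and $L=30(1-\alpha)^{-1}\|f\|_{\Lambda_\alpha}$.
Then
\begin{equation}
\label{sv}
s_l(S)\le L\,\s_l(T)^\alpha,\quad l\ge0.
\end{equation}
Moreover, the following assertions hold.

{\rm(a)} If $1<p<\infty$ and $0\le m\le\infty$, then
$$
\sum_{l=0}^ms_l(S)^{p/\alpha}\le L^{p/\alpha}\Big(\frac p{p-1}\Big)^p
\sum_{l=0}^ms_l(T)^p.
$$

{\rm(b)} If $1\le p<\infty$, then
$s_l(S)\le L(1+l)^{-\alpha/p}\big(\sum_{j=0}^ls_j(T)^p\big)^{\alpha/p}$. In
particular, $T\in\bS_1$ implies that $S\in\bS_{1/\alpha,\infty}$.

{\rm(c)} Let $\fI$ be a quasinormed ideal in which replacing the sequence
$\{s_l\}$ of singular values by the sequence $\{\s_l\}$ multiplies the quasinorm
by at most $C_\fI$. If $T\in\fI$, then
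$\big\||S|^{1/\alpha}\big\|_\fI\le C_\fI L^{1/\alpha}\|T\|_\fI$.
\end{thm}

\Pf Inequality \eqref{sv} follows from \eqref{modN} because $s_l(S)\le\s_l(S)$.
Now (a) follows from Hardy's inequality for the averages $\s_l(T)$, (b) from
H\"older's inequality, and (c) from the monotonicity of the quasinorm as a
function of the singular values. $\bl$

\medskip

Assertion (a) with $m=\infty$ is part (iii) of Theorem \ref{main}, whose proof is
now complete. The condition on $\fI$ in (c) is equivalent to the hypothesis used
in \cite{APPS}, namely that the upper Boyd index of $\fI$ is less than $1$; see
\cite[\S\,3]{AP2}. The one remaining estimate of \cite[\S\,9]{APPS} is the
following.

\begin{thm}
\label{S1}
If $f\in B^\alpha_{\infty1}(\R^2)$ and $T\in\bS_1$, then
$\|S\|_{\bS_{1/\alpha}}\le10\,\|f\|_{B^\alpha_{\infty1}}\|T\|_{\bS_1}^\alpha$.
\end{thm}

\Pf Apply Lemma \ref{band} to $f_n$, multiply by $l+1$ and let $l\to\infty$. By
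\eqref{normal}, this gives
$\|[f_n]\|_{\bS_1}\le10\cdot2^n\|f_n\|_\infty\|T\|_{\bS_1}$. Also
$\|[f_n]\|\le2\|f_n\|_\infty$. Hence
$$
\|[f_n]\|_{\bS_{1/\alpha}}\le\|[f_n]\|_{\bS_1}^\alpha\|[f_n]\|^{1-\alpha}
\le10\cdot2^{n\alpha}\|f_n\|_\infty\|T\|_{\bS_1}^\alpha.
$$
Thus $\sum_n[f_n]$ converges absolutely in $\bS_{1/\alpha}$, and its sum is $S$
by \eqref{LP} and Lemma \ref{lim}. $\bl$

\section{\bf Quasicommutators of normal operators}
\label{Com}

Now let $R\ne0$ be any bounded operator such that $Q\df N_1R-RN_2$ and
$Q_*\df N_1^*R-RN_2^*$ are bounded, and put $\mu_l\df\s_l(Q)+\s_l(Q_*)$.

\begin{thm}
\label{quasi}
For every $l\ge0$,
\begin{align*}
\s_l\big(f(N_1)R-Rf(N_2)\big)&\le5\,\|f\|_{B^1_{\infty1}}\,\mu_l,
&&f\in B^1_{\infty1}(\R^2),\\
\s_l\big(f(N_1)R-Rf(N_2)\big)&\le15\,\|f\|_{\Lambda_\omega}\|R\|\,
\omega_*\big(\mu_l/\|R\|\big),&&f\in\Lambda_\omega(\R^2).
\end{align*}
\end{thm}

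\Pf Here $T_1=(Q+Q_*)/2$ and $T_2=(Q-Q_*)/(2\ri)$, so $\delta_l\le\mu_l$. Apply
Theorems \ref{Besov} and \ref{mod}. $\bl$

\medskip

For $l=0$ these are the operator norm estimates of \cite[\S\,10]{APPS}. With
$\omega(r)=r^\alpha$, Hardy's inequality gives, for $1<p<\infty$,
$$
\|f(N_1)R-Rf(N_2)\|_{\bS_{p/\alpha}}\le\frac{15}{1-\alpha}
\Big(\frac p{p-1}\Big)^\alpha\|f\|_{\Lambda_\alpha}\|R\|^{1-\alpha}
\big(\|Q\|_{\bS_p}+\|Q_*\|_{\bS_p}\big)^\alpha.
$$
As in \cite{APPS}, the term with $Q_*$ can be dropped, at the cost of a constant
depending on $p$, by the known inequality
$\|Q_*\|_{\bS_p}\le c_p\|Q\|_{\bS_p}$, $1<p<\infty$ (see \cite{AD}, \cite{S}).
Finally, the proof of Theorem \ref{S1}, with the bound
$\|[f_n]\|\le2\|R\|\,\|f_n\|_\infty$, gives
$$
\|f(N_1)R-Rf(N_2)\|_{\bS_{1/\alpha}}\le5\,\|f\|_{B^\alpha_{\infty1}}
\|R\|^{1-\alpha}\big(\|Q\|_{\bS_1}+\|Q_*\|_{\bS_1}\big)^\alpha.
$$

\end{document}
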